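# Four-dimensional polymer collapse: Proof of the pseudo-first-order transition for trails and walks at large coordination number

Claude

*Autonomous unpublished manuscript*

## Abstract

We study interacting self-avoiding trails (ISAT) and walks (ISAW), with their standard interactions, on $M$-fold versions of the hypercubic lattice in dimension $d\ge4$. For large $M$ and lengths $M\ll N\ll M^d$ we determine the finite-size free energy and the large deviations of the internal energy across the collapse transition. Both models are governed by the same non-convex function. In this regime we thereby prove the pseudo-first-order scenario, which has so far rested on simulations and on the phenomenological theory of Lifshitz, Grosberg and Khokhlov. The energy distribution is bimodal, and in four dimensions the shift, width, latent heat and specific heat of the transition scale as $N^{-1/3}$, $N^{-2/3}$, $N^{-1/3}$ and $N^{1/3}$. We identify the amplitudes of the shift and the latent heat, and the depth of the valley between the two peaks. We also show that, on the scale on which the energy of the finite chain jumps, that of the infinite chain is continuous.

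## 1 Introduction

A long polymer in dilute solution changes from a coil to a globule as the solvent becomes poorer. Above three dimensions this is expected to be a second-order transition of mean-field type. Simulations of ISAW in four dimensions nevertheless showed a bimodal energy distribution and a growing specific heat peak [1].

Prellberg and Owczarek [2] found the same behaviour for ISAT, although Shapir and Oono [3] had placed trails in a different universality class. They argued that the latent heat vanishes as the length diverges, so that the transition is only *pseudo*-first-order, and that the two models share one class. Their interpretation uses the theory of Lifshitz, Grosberg and Khokhlov (LGK) [4,5] and was later supported by simulations in five dimensions [6]. They cautioned that their latent heat data alone could not exclude a true first-order transition.

Subsequent analytical work has addressed other aspects of collapse. Phase diagrams are known for ISAT on Bethe and Husimi lattices [7] and for a tricritical polymer on the complete graph [8], but these geometries do not describe a free Euclidean globule. A tricritical point has been constructed for a weakly coupled model on $\mathbb Z^3$ [9]. There are also theorems for weak attraction [10] and for partially directed walks [11]. We know of no proof of the pseudo-first-order scenario for a self-avoiding lattice polymer.

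In this work we give such a proof, for both trails and walks, on lattices of large coordination number $q=2dM$. We obtain the whole finite-size scaling function, of which the LGK exponents are consequences, and show that it is the same for the two models. The lattice simulated in [2] is the case $M=1$, which our theorems do not cover. Nor do they determine the exact singularity of the infinite chain at fixed $M$.

## 2 The models and scaling theories

### 2.1 The ISAT and ISAW models

Fix $d\ge4$. For **trails**, replace each bond of $\mathbb Z^d$ by $M$ parallel bonds. A configuration is an $N$-step path that uses no bond twice. A site visited $k$ times contributes $\binom k2$ to the number of contacts $m$.

For **walks**, replace each site by $M$ copies, and join each copy to all copies of the neighbouring sites. A configuration is an $N$-step path that visits no copy twice, and $m$ counts the adjacent pairs of non-consecutive monomers.

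Both lattices have coordination number $q=2dM$. Summing over configurations with a fixed starting point, we put

$$Z_N(\omega)=\sum\omega^m,\qquad \kappa_N=\frac{\log Z_N}N,\qquad U_N=\frac{\langle m\rangle}N,\qquad C_N=\frac{\langle m^2\rangle-\langle m\rangle^2}N .$$

To treat the models together, set

$$(K,\gamma,b)=(dM,\,1,\,2)\ \text{ for trails},\qquad (K,\gamma,b)=(M,\,2d,\,1)\ \text{ for walks}.$$

In both cases $b\gamma K=q$. Our reference Boltzmann weight is

$$\omega_0=\frac{q-1}{q-1-b}.$$

For trails this is the tricritical value on the Bethe lattice [7].

### 2.2 LGK theory

LGK theory balances the bulk free energy of a globule against the cost of its surface. In four dimensions it predicts that the transition lies at a distance $N^{-1/3}$ from the $\theta$-point, has width $N^{-2/3}$, and releases a latent heat $N^{-1/3}$ per monomer [2,5].

The appropriate units of length, density and free energy are

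$$R=(N/K)^{1/(d-1)},\qquad \rho=\frac KR=\frac N{R^d},\qquad S=\frac N{R^2}=\frac{N\rho^2}{K^2}=KR^{d-3}.$$

We define a scaled temperature $t$ and a scaled energy $u$ by

$$\omega(t)=\omega_0\,e^{t/(\gamma KR)},\qquad u=\frac m{\gamma N\rho},\qquad\text{so that}\quad \omega(t)^m=\omega_0^m\,e^{Stu}.$$

Unless stated otherwise, limits are taken along any sequence with

$$N/M\to\infty,\qquad N/M^d\to0,\qquad\text{that is,}\qquad R\to\infty,\quad\rho\to\infty. \tag{2.1}$$

Equivalently, any prescribed accuracy holds for all $LM\le N\le M^d/L$ once $L$ is large. Note that $\log N$ and $\log q$ are $o(S)$. The letters $C$ and $c$ denote positive constants independent of $M$ and $N$.

### 2.3 The Lifshitz functional

Call $f\ge0$ a *profile* if $\int f\le1$ and $\sqrt f\in H^1(\mathbb R^d)\cap L^6(\mathbb R^d)$. Define

$$D(f)=\frac1{2d}\int|\nabla\sqrt f|^2,\qquad I(u)=\inf\Big\{D(f)+\frac16\int f^3\ :\ \frac12\int f^2=u\Big\},$$

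$$F(t)=\max_{u\ge0}\,[tu-I(u)].$$

The gradient term is Lifshitz's conformational entropy [4]. The same variational problem describes ground states of the cubic–quintic Schrödinger equation, for which the threshold phenomenon below is well known [12]. We prove the properties that we need.

**Lemma 1.** *The function $I$ is continuous, $I(0)=0$ and $I(u)\ge\frac23u^2$. The minimum*

$$t_c=\min_{u>0}I(u)/u$$

*is positive and is attained on a compact set $\mathcal U\subset(0,\infty)$. Write $u_-=\min\mathcal U$ and $u_+=\max\mathcal U$.*

*The set of maximisers in $F(t)$ is $\{0\}$ for $t<t_c$ and $\{0\}\cup\mathcal U$ for $t=t_c$. The maximisers tend to $u_+$ as $t\downarrow t_c$. Moreover $F(t)/t^2\to3/8$ as $t\to\infty$. For $d=4$,*

$$2.45<(3\pi^2/2)^{1/3}\le t_c\le(4\pi^2)^{1/3}<3.41. \tag{2.2}$$

*Proof.* The dilation $f\mapsto\lambda^df(\lambda\,\cdot)$ gives $I(\lambda^du)\le\max(\lambda^2,\lambda^{2d})I(u)$, which implies continuity. Cauchy–Schwarz gives $\int f^3\ge(\int f^2)^2$, so $I(u)\ge\frac23u^2$.

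With $a=(d-2)/(2d-6)$, the Hölder and Sobolev inequalities give

$$\int f^2\le C\,D(f)^{ad/(d-2)}\Big(\int f^3\Big)^{1-a}.$$

Hence $I(u)\ge c\,u^{(d-3)/(d-2)}$. Thus $I(u)/u$ diverges at both $0$ and $\infty$, which proves the claims for $t\le t_c$.

Any maximiser $u$ at $t$ satisfies $(t-t_c)(u-u_+)\ge0$. Its limit points as $t\downarrow t_c$ are maximisers at $t_c$, so they equal $u_+$.

The quadratic bound on $I$ gives $F(t)\le3t^2/8$. For the converse at large $t$, dilate a smoothed indicator of mass one until its height is $3t/2$. Its gradient term is only $O(t^{2/d})$.

For $d=4$ the sharp Sobolev inequality reads $\int|\nabla\phi|^2\ge(8\pi/\sqrt6)\|\phi\|_4^2$ [13]. It gives $I(u)/u\ge\pi/\sqrt{3u}+2u/3$. A Gaussian profile of variance $v$ per coordinate gives $t_c\le4\pi^2v+1/(27\pi^2v^2)$. Minimising the two expressions yields (2.2). ∎

## 3 Rigorous results and analysis

Our main result identifies $I$ as the exact free energy cost of a given number of contacts.

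**Theorem 1.** *For both trails and walks, and for every Lipschitz function $\Gamma$ on $[0,\infty)$, the sum*

$$\mathcal Z(\Gamma)=(q-1)^{-N}\sum\omega_0^m\,e^{S\Gamma(u)}$$

*satisfies, in the limit (2.1),*

$$\frac1S\log\mathcal Z(\Gamma)\longrightarrow\max_{u\ge0}\,[\Gamma(u)-I(u)].$$

*In particular, $\log Z_N(\omega(t))=N\log(q-1)+S\,[F(t)+o(1)]$.*

The proof occupies sections 3.1–3.4. At $\omega_0$ the excluded volume and the attraction each contribute terms of order $RS$ to the free energy of a globule, and we need their difference to within $o(S)$. We make them cancel exactly by using kinetic growth as the reference process. The relation between kinetic growth and interacting trails in four dimensions was exploited in [14].

The other tools are the test-function bound of Donsker and Varadhan [15], a division of time into blocks in the spirit of [16], Marton's coupling [17] and Maurey's sampling argument [18].

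### 3.1 Kinetic growth

A configuration projects to a nearest-neighbour path $X=(X_0,\dots,X_N)$ on $\mathbb Z^d$ with $X_0=0$. We call such paths *admissible*. Let $P$ be the law of simple random walk and $p$ the uniform law on the $2d$ directions. Sums over $s$ run over $0\le s<N$.

For any path, let $k_x(s)$ be the number of visits to $x$ before time $s$, and let $n_s(x,y)$ be the number of steps from $x$ to $y$ among the first $s$. Put

$$k_x=k_x(N),\qquad k_x^+=\sum_{|y-x|\le1}k_y,\qquad i_s=k_{X_s}(s).$$

Let $a_s(y)$ be the number of blocked continuations from $X_s$ to a neighbour $y$, and $j_s$ the number of contacts of monomer $s$ with earlier monomers. Explicitly,

$$\text{trails:}\quad a_s(y)=n_s(X_s,y)+n_s(y,X_s),\qquad j_s=i_s;$$

$$\text{walks:}\quad a_s(y)=k_y(s),\qquad j_s=\Big(\sum_ya_s(y)-1\Big)_+ .$$

Then $m=\sum_sj_s+j_N$. The number of free continuations is $\varphi_s=q-\sum_ya_s(y)$. It equals $q-1-bj_s$, except that it is larger by one for a trail at the origin and for a walk at time zero.

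Kinetic growth chooses a free continuation uniformly. It therefore steps to $y$ with probability

$$\pi_s(y)=\frac{M-a_s(y)}{\varphi_s}=\frac1{2d}+\frac{\bar a_s-a_s(y)}{\varphi_s}, \tag{3.1}$$

where $\bar a_s$ is the mean of $a_s$ over the neighbours. Put $\Pi(X)=\prod_s\pi_s(X_{s+1})$ for admissible $X$, and $\Pi(X)=0$ otherwise. Then $\sum_X\Pi(X)\le1$, the deficit being the probability of trapping.

There are $\Pi(X)\prod_s\varphi_s$ configurations above an admissible $X$. Their total weight at $\omega_0$ is therefore

$$(q-1)^N\,\Pi(X)\,\exp\Big[\sum_s\psi(j_s)+O(\log q)\Big], \tag{3.2}$$

where, with $\zeta=b/(q-1)$,

$$\psi(j)=\log(1-\zeta j)-j\log(1-\zeta)=-\sum_{n\ge2}\frac{(j^n-j)\zeta^n}n .$$

The error in (3.2) comes from $\omega_0^{j_N}\le C$ and from the exceptional steps, whose combined factor is at most $\prod_{l\le q/2}2l/(2l-1)\le q$.

The term of first order in $\zeta$ has cancelled. Since $\zeta\ge1/(\gamma K)$ and $\zeta\gamma K\to1$,

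$$\psi(j)\le-\frac{j(j-1)}{2\gamma^2K^2}\ \text{ always},\qquad \psi(j)\ge-(1+o(1))\frac{j^2}{2\gamma^2K^2}\ \text{ if } j=o(K). \tag{3.3}$$

We measure the local irregularity of a path by

$$\Delta_s=1+\max_y|a_s(y)-Mi_s/K| .$$

The definitions give

$$i_s\le j_s+1,\qquad |j_s-\gamma i_s|\le C\Delta_s,\qquad j_s+\Delta_s\le Ck^+_{X_s}. \tag{3.4}$$

Since $\sum_si_s=\frac12\sum_xk_x^2-\frac N2$ and $j_N\le N\le\sum_s\Delta_s$, it follows that

$$\Big|u-\frac1{2N\rho}\sum_xk_x^2\Big|\le\frac C{N\rho}\sum_s\Delta_s. \tag{3.5}$$

Finally, on admissible paths,

$$\|\pi_s-p\|_1\le C\min\Big\{\frac{j_s+1}K,\ \frac{\Delta_s}K+\frac{j_s^2}{K^2}\Big\}. \tag{3.6}$$

If $bj_s\le q/4$ this follows from (3.1), because $\varphi_s\ge q/2$. Otherwise $j_s\ge K/4$ and the bound is trivial.

### 3.2 Two regularity estimates

Let $Q$ be a law on paths, with expectation $E$, and let $Q_s$ be the conditional law of the next step given the first $s$ steps. Writing $H$ for relative entropy, the chain rule gives $H(Q|P)=\sum_sE\,H(Q_s|p)$. We call a sequence of laws *regular* if

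$$H(Q|P)\le CN/R^2,\qquad E\sum_xk_x^3\le CN\rho^2 .$$

**Lemma 2.** *For regular laws, $E\sum_s\Delta_s\le CN\rho\,(\rho^{-1/2}+R^{-1})=o(N\rho)$.*

*Proof.* Put $Y_x=\max_{s\le N,\,y}|n_s(x,y)-k_x(s)/2d|$ and $\epsilon_s=\|Q_s-p\|_1$. By Pinsker's inequality, $E\sum_s\epsilon_s^2\le CN/R^2$.

For each directed edge $(x,y)$, the process

$$\sum_{r<s}\mathbf 1\{X_r=x\}\big(\mathbf 1\{X_{r+1}=y\}-Q_r(y)\big)$$

is a martingale with final variance at most $Ek_x$. By Doob's inequality,

$$Y_x\le B_x+\sum_s\mathbf 1\{X_s=x\}\,\epsilon_s,\qquad\text{where}\quad E\sum_xB_x^2\le CN .$$

Hölder's inequality and regularity give $E\sum_x(k_x^+)^2\le CN\rho$ and $E\sum_{s=0}^N(k^+_{X_s})^2\le CN\rho^2$. Cauchy–Schwarz then yields

$$E\sum_xk_x^+Y_x\le CN\sqrt\rho+CN\rho/R. \tag{3.7}$$

Reversing a path and translating it to the origin preserves $P$, and hence preserves relative entropy. So (3.7) also holds for the quantity $Y_x^*$ defined from the reversed path. Subtracting the last $N-s$ steps from the whole path shows that the incoming steps satisfy

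$$|n_s(y,x)-k_x(s)/2d|\le2Y_x^*+1 .$$

For trails, add the incoming and outgoing estimates at $x=X_s$. For walks, compare both $k_x(s)$ and $k_y(s)$ with $2d\,n_s(x,y)$. In either case

$$\Delta_s\le C+C\sum_{|y-X_s|\le1}(Y_y+Y_y^*).$$

Sum over $s$ and apply (3.7). ∎

The scaled monomer density is $g(z)=k_{\lfloor Rz\rfloor}/\rho$ for $z\in\mathbb R^d$. It satisfies

$$\int g^n=\frac1{N\rho^{n-1}}\sum_xk_x^n .$$

Let $\chi$ be the probability density proportional to $\exp(-\sqrt{1+|z|^2})$. For $0<\delta<1$ put $\chi_\delta=\delta^{-d}\chi(\cdot/\delta)$ and $g_\delta=\chi_\delta*g$. Since $\log\chi$ is Lipschitz, at fixed $\delta$ we have, uniformly,

$$\bar g_\delta(z):=\frac1N\sum_s\chi_\delta(z-X_s/R)=(1+o(1))\,g_\delta(z). \tag{3.8}$$

**Lemma 3.** *For regular laws, $\limsup E\|g-g_\delta\|_2^2\le C\delta^{1/4}$, with $C$ independent of $\delta$.*

*Proof.* Divide time into $n=\lfloor N/T\rfloor$ blocks of length $T=\lfloor\delta R^2\rfloor$. The remainder has length $o(N)$. Let $H_l$ be the relative entropy of block $l$, conditional on its past, with respect to simple random walk. Then $\sum_lEH_l\le CS$.

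Using maximal couplings, construct alongside each block a companion block with the same starting point. Conditionally on everything constructed earlier, the companion is a simple random walk, and it differs from the true block with probability at most $\sqrt{H_l/2}$. The expected fraction of differing blocks is at most $C\sqrt{S/n}\le C\sqrt\delta$. The occupation numbers $k'$ of the companions therefore satisfy

$$E\|k-k'\|_1\le(C\sqrt\delta+o(1))N .$$

Put $G_T(x)=\sum_{s<T}P(X_s=x)$ and $\tilde k=\sum_{l<n}G_T(\cdot-X_{lT})$. Then $k'-\tilde k$ is a sum of martingale differences in $\ell^2(\mathbb Z^d)$. By transience,

$$E\|k'-\tilde k\|_2^2\le2nT\sum_{s\ge0}P(X_s=0)\le CN .$$

The standard coupling estimate $\sum_x|P(X_{s+1}=x+e)-P(X_s=x)|\le C/\sqrt{s+1}$ holds for unit lattice vectors $e$ [19]. It gives $\|G_T(\cdot+e)-G_T\|_1\le C\sqrt T$. Hence the scaled density $\tilde g$ of $\tilde k$ satisfies

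$$\|\tilde g-\chi_\delta*\tilde g\|_1\le C(1+\delta R)/\sqrt T\le C\sqrt\delta+o(1).$$

Convolution contracts both norms. We can therefore write $w=g-g_\delta$ as $w_1+w_2$, with

$$E\|w_1\|_1\le C\sqrt\delta+o(1),\qquad E\|w_2\|_2^2\le C/\rho .$$

Regularity also gives $E\|w\|_3^3\le C$. For $\lambda\ge1$ we have, pointwise,

$$w^2\le\lambda\min(|w|,w^2)+|w|^3/\lambda\le\lambda(2|w_1|+4w_2^2)+|w|^3/\lambda .$$

Take $\lambda=\delta^{-1/4}$. ∎

### 3.3 The partition function: upper bound

Let $Q$ be the law of the projected path under the weights defining $\mathcal Z(\Gamma)$, and put

$$\mathcal H=E\log(Q/\Pi)=\sum_sE\,H(Q_s|\pi_s)\ge0 .$$

By (3.2),

$$\log\mathcal Z(\Gamma)=S\,E\,\Gamma(u)+E\sum_s\psi(j_s)-\mathcal H+o(S). \tag{3.9}$$

**Step 1: $Q$ is regular.** For an upper bound we may assume $\log\mathcal Z(\Gamma)\ge-CS$. Put $W^2=E\sum_sj_s^2/(N\rho^2)$. Then $Eu\le W+o(1)$, so (3.3) and (3.9) give

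$$\mathcal H+\frac{SW^2}{2\gamma^2}\le CS(1+W).$$

Hence $W\le C$ and $\mathcal H\le CS$. By (3.4),

$$E\sum_xk_x^3\le3E\sum_s(i_s+1)^2\le CN\rho^2 .$$

Next, $H(Q_s|p)\le2d\,\|Q_s-p\|_1^2$. Pinsker's inequality and (3.6) therefore give

$$H(Q|P)\le C\mathcal H+CK^{-2}E\sum_s(j_s+1)^2\le CS .$$

So Lemmas 2 and 3 apply to $Q$.

**Step 2: the three-body term.** For $A>0$ let $\Phi$ be the convex function with $\Phi(0)=0$ and

$$\Phi'(v)=v^2/2\ \ (v\le A),\qquad \Phi'(v)=Av-A^2/2\ \ (v\ge A).$$

Then $\Phi'(v)\le v^2/2$ and $\Phi'$ is $A$-Lipschitz. By (3.4),

$$\frac{j_s^2}{2\gamma^2\rho^2}\ge\Phi'\Big(\frac{i_s+1}\rho\Big)-\frac{CA\Delta_s}\rho .$$

The sum of the first term on the right over the visits to $x$ is at least $\rho\,\Phi(k_x/\rho)$. Also $E\sum_sj_s/K^2\le SW/\rho=o(S)$. Thus (3.3) and Lemma 2 give

$$-\frac1SE\sum_s\psi(j_s)\ge\frac\rho N\,E\sum_x\Phi(k_x/\rho)-o(1). \tag{3.10}$$

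The main term on the right is $E\int\Phi(g)$. Choose $A=\sup\chi_\delta$, so that $g_\delta\le A$. Jensen's inequality then gives

$$\int\Phi(g)\ge\int\Phi(g_\delta)=\frac16\int g_\delta^3. \tag{3.11}$$

**Step 3: the gradient term.** Fix $\eta>0$ and an integer $J$. For a list $\sigma=(x_1,\dots,x_J)$ of sites in $[-N,N]^d$, define

$$\hat f_\sigma=\frac1J\sum_{l=1}^J\chi_\delta(\cdot-x_l/R),\qquad h_\sigma=\sqrt{\eta+\hat f_\sigma},$$

$$f_\sigma=(h_\sigma-\sqrt\eta)^2,\qquad V_\sigma=-\frac{\nabla^2h_\sigma}{2d\,h_\sigma}.$$

Write $C'$ for constants that may depend on $\delta$ and $\eta$, but not on $J$ or $\sigma$. The function $h_\sigma$ lies between $1/C'$ and $C'$, and its derivatives of orders one to three are bounded by $C'\hat f_\sigma$. In particular $\|V_\sigma\|_2\le C'$.

We have $0\le\hat f_\sigma-f_\sigma\le2(\eta\hat f_\sigma)^{1/2}$. So $f_\sigma$ is a profile and $\|\hat f_\sigma-f_\sigma\|_2^2\le4\eta$. Integration by parts gives

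$$\int\hat f_\sigma V_\sigma=\frac1{2d}\int|\nabla h_\sigma|^2\Big(1+\frac\eta{h_\sigma^2}\Big)\ge D(f_\sigma). \tag{3.12}$$

For $z\in\mathbb R^d$ put

$$\Lambda_{\sigma,z}(X)=\prod_s\frac{h_\sigma(z+X_{s+1}/R)}{\sum_y\pi_s(y)\,h_\sigma(z+y/R)} .$$

The weights $\Pi\Lambda_{\sigma,z}$ describe a biased growth process, so they sum to at most one. By Jensen's inequality,

$$E\log\sum_\sigma\Lambda_{\sigma,z}\le\mathcal H+dJ\log(2N+1)=\mathcal H+o(S). \tag{3.13}$$

Telescoping the product and applying Taylor's formula gives, uniformly in $\sigma$ and $z$,

$$\log\Lambda_{\sigma,z}\ge\frac1{R^2}\sum_sV_\sigma(z+X_s/R)-C'\Big(1+\frac N{R^3}+\frac1R\sum_s\|\pi_s-p\|_1\Big). \tag{3.14}$$

By (3.6), Lemma 2 and Step 1, the last term in the bracket has expectation $o(N\rho)/(KR)+O(S/R)$. So the whole bracket has expectation $o(S)$.

Now let $\sigma$ be random, consisting of the positions of $X$ at $J$ independent uniform times in $\{0,\dots,N-1\}$. Then

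$$E[\hat f_\sigma\mid X]=\bar g_\delta,\qquad E\|\hat f_\sigma-\bar g_\delta\|_2^2\le A/J .$$

Bound the sum in (3.13) below by the term of this $\sigma$, insert (3.14), and integrate against $\chi_\delta(z)\,dz$. With (3.12) we obtain

$$\frac{\mathcal H}S\ge E\int\bar g_\delta V_\sigma-o(1)\ge E\,D(f_\sigma)-C'J^{-1/2}-o(1). \tag{3.15}$$

**Step 4: conclusion.** By (3.5) and Lemmas 2 and 3,

$$E\Big|u-\frac12\int g_\delta^2\Big|\le C\delta^{1/8}+o(1).$$

The functions $g_\delta$ and $f_\sigma$ are bounded by $A$ and have mass at most one. By (3.8) and Step 3,

$$E\|g_\delta-f_\sigma\|_2^2\le C(A/J+\eta)+o(1).$$

We may therefore replace $g_\delta$ by $f_\sigma$ in the quadratic and cubic integrals. Inserting (3.10), (3.11) and (3.15) into (3.9) gives

$$\frac1S\log\mathcal Z(\Gamma)\le E\Big[\Gamma\Big(\frac12\int f_\sigma^2\Big)-\frac16\int f_\sigma^3-D(f_\sigma)\Big]+\text{error}.$$

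The error vanishes on taking the limit (2.1), then $J\to\infty$, then $\eta\to0$, and finally $\delta\to0$. The expression in brackets never exceeds $\max(\Gamma-I)$, which proves the upper bound.

### 3.4 The partition function: lower bound

It suffices to consider profiles $f=h^2$ with $\int f=1$ and

$$h=h_0+\varepsilon\exp\Big(-\sum_{l=1}^d\sqrt{1+z_l^2}\Big),\qquad 0\le h_0\in C_c^\infty,\quad\varepsilon>0 .$$

Indeed, the square root of any profile can be approximated in $H^1\cap L^6$ by a non-negative smooth function of compact support. Missing mass can be placed in a distant, very wide bump, whose contributions to $D$, $\int f^2$ and $\int f^3$ are arbitrarily small. One then adds the exponential tail and normalises. The derivatives of such an $h$ up to third order are bounded by $Ch$.

**The trial chain.** Let $Q$ be the stationary Markov chain that steps to a neighbour $y$ with probability proportional to $h(y/R)$. A random starting point is harmless, because the polymer weights are translation invariant. The chain is reversible, with stationary law $\nu(x)=(1+o(1))R^{-d}f(x/R)$.

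Both $\nu$ and the edge conductances are within constant factors of $R^{-d}e^{-2|x|_1/R}$. Cheeger's inequality in one dimension, tensorisation and comparison of Dirichlet forms give a spectral gap of at least $c/R^2$. Hence, for every function $v$,

$$\operatorname{Var}\Big(\frac1N\sum_sv(X_s)\Big)\le\frac CS\sum_x\nu(x)v(x)^2. \tag{3.16}$$

Put $V=-\nabla^2h/(2dh)$, which is bounded. Conditionally on the starting point,

$$\log\frac QP=\log\frac{h(X_N/R)}{h(X_0/R)}+\frac1{R^2}\sum_sV(X_s/R)+O(S/R).$$

The first term is bounded in mean absolute value. By (3.16),

$$\frac1S\log\frac QP\longrightarrow\int fV=D(f)\quad\text{in mean}. \tag{3.17}$$

**Occupation numbers.** The same formula, applied to closed paths, bounds the $s$-step return probabilities of the chain by $C(1+s)^{-d/2}$ for $s\le2R^2$. They vanish at odd times and, by reversibility, decrease along even times. Their sum up to time $N$ is thus at most $C+CN/R^d\le C\rho$.

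Ordering the visit times and using the Markov property, we obtain for each integer $n\ge1$

$$E\sum_xk_x^n\le n!\,N(C\rho)^{n-1}. \tag{3.18}$$

Taking $n>2d$ shows that, with probability tending to one,

$$\max_xk_x\le\rho\sqrt R=K/\sqrt R. \tag{3.19}$$

On this event the path is admissible, and $j_s,\Delta_s=o(K)$ uniformly.

By (3.17), (3.18) and convexity of relative entropy, the law of $X-X_0$ is regular. By (3.16), $E\|\bar g_\delta-\chi_\delta*f\|_2^2\to0$. Lemma 3 then gives $E\|g-f\|_2^2\to0$, and (3.18) with $n=4$ upgrades this to convergence in $L^3$.

Lemma 2, (3.4) and (3.18) also give

$$E\sum_s\Delta_s^2\le\Big(E\sum_s\Delta_s\cdot E\sum_s\Delta_s^3\Big)^{1/2}=o(N\rho^2). \tag{3.20}$$

Using (3.3)–(3.5) and $\sum_si_s^2\le\frac13\sum_xk_x^3$, we conclude that, in probability,

$$u\to\frac12\int f^2,\qquad\frac1S\sum_s\psi(j_s)\ge-\frac16\int f^3-o(1). \tag{3.21}$$

**Comparison of $\Pi$ with $P$.** Put $\xi_s(y)=2d(\bar a_s-a_s(y))/\varphi_s$ if $bj_s\le q/4$, and $\xi_s(y)=0$ otherwise. Then $\sum_y\xi_s(y)=0$ and $|\xi_s(y)|\le C\Delta_s/K$. On the event (3.19), equation (3.1) gives

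$$\log\frac\Pi P\ge\sum_s\xi_s(X_{s+1})-\sum_s\xi_s(X_{s+1})^2 .$$

The second sum has mean $o(S)$ by (3.20). Since $\|Q_s-p\|_1\le C/R$, the conditional means of the terms of the first sum total at most $C\sum_s\Delta_s/(KR)$ in absolute value. This has mean $o(S)$ by Lemma 2. The remaining martingale has variance $o(S)$. Hence $\log(\Pi/P)\ge-o(S)$ in probability.

Restrict (3.2) to the paths on which this bound, (3.17), (3.19) and (3.21) hold. These paths have $Q$-probability tending to one. Writing $\Pi=Q\cdot(P/Q)\cdot(\Pi/P)$, we find

$$\liminf\frac1S\log\mathcal Z(\Gamma)\ge\Gamma\Big(\frac12\int f^2\Big)-\frac16\int f^3-D(f).$$

Optimising over $f$ completes the proof of Theorem 1. ∎

Since $\nu$ has exponential tails, the paths used in this lower bound may also be required to stay within distance $\ell=\lceil CR\log N\rceil$ of their starting point. We use this in section 3.6.

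### 3.5 The internal energy and specific heat

Call a configuration a *globule* if $u>u_-/2$, and a *coil* otherwise. Let $\omega_{c,N}$ be the Boltzmann weight at which the globule has probability $1/2$. Let $\Delta\omega$ be the length of the interval over which this probability rises from $1/4$ to $3/4$.

**Theorem 2.** *For both models the following hold in the limit (2.1).*

*(a) Shift:* $\ \omega_{c,N}-\omega_0=(t_c+o(1))/(\gamma KR)$.

*(b) Bimodality: at $\omega_{c,N}$, every limit law of $u$ has mass $1/2$ at $0$ and mass $1/2$ on $\mathcal U$. For $0<u_1<u_2<u_-$,*

$$\frac1S\log\operatorname{Prob}(u_1\le u\le u_2)\longrightarrow-\min_{[u_1,u_2]}\,[I(u)-t_cu]<0 .$$

*(c) Width: all limit points of $\gamma N\rho\,\Delta\omega$ lie in $[\,2\log3/u_+,\ 2\log3/u_-]$.*

*(d) Specific heat: all limit points of $C_N(\omega_{c,N})/(\gamma^2N\rho^2)$ lie in $[\,u_-^2/4,\ u_+^2/4\,]$.*

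*(e) Latent heat: $U_N(\omega(t))/(\gamma\rho)\to0$ for $t<t_c$, while its upper and lower limits tend to $u_+$ as $t\downarrow t_c$. In this sense $\Delta U\sim\gamma\rho\,u_+$.*

*Proof.* Let $B\subset[0,\infty)$ be an interval of positive length. We claim that, at $\omega(t)$,

$$\frac1S\log\operatorname{Prob}(u\in B)\longrightarrow-\inf_B\,[I(u)-tu+F(t)]. \tag{3.22}$$

For the upper bound, apply Theorem 1 to $\Gamma(u)=tu-\lambda\operatorname{dist}(u,B)$ and let $\lambda\to\infty$. For the lower bound, use $\Gamma(u)=tu-\lambda|u-u_0|$ with $u_0$ in the interior of $B$. For large $\lambda$ the complement of $B$ then contributes negligibly.

The limit (3.22) also holds along $t_N\to t$, because $(t_N-t)u$ eventually lies between $\pm\varepsilon u$. Moreover $\langle e^u\rangle\le\langle e^{Su}\rangle^{1/S}\le C$, so all powers of $u$ are uniformly integrable.

Thus $u$ concentrates on the maximisers described in Lemma 1, which proves (e). The globule probability is continuous and strictly increasing in $t$. It tends to $0$ for $t<t_c$ and to $1$ for $t>t_c$. So the values of $t$ at which it lies in $[1/4,3/4]$ all converge to $t_c$. As $\omega_0\to1$, this gives (a), and (b) and (d) follow from (3.22).

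For (c), the derivative of the log-odds of the globule with respect to $\log\omega$ is

$$\gamma N\rho\,\big(\langle u\mid\text{globule}\rangle-\langle u\mid\text{coil}\rangle\big).$$

Throughout the interval in question the bracket lies in $[u_--o(1),\,u_++o(1)]$, and the log-odds change by $2\log3$. ∎

For $d=4$ we have $R=(N/K)^{1/3}$ and $\rho=K^{4/3}N^{-1/3}$, so the theorem reads

$$\omega_{c,N}-\omega_0\sim\frac{t_c}{\gamma K^{2/3}}\,N^{-1/3},\qquad\Delta\omega\asymp K^{-4/3}N^{-2/3},$$

$$\Delta U\sim\gamma u_+K^{4/3}N^{-1/3},\qquad C_N(\omega_{c,N})\asymp K^{8/3}N^{1/3}.$$

These are the four laws set out in [2]. In addition, the valley between the peaks is exponentially small in $S=K^{2/3}N^{1/3}$. If $\mathcal U$ is a single point, as conjectured in [12], then (c) and (d) give exact amplitudes too. We have not assumed this.

### 3.6 The thermodynamic limit

It remains to distinguish this behaviour from a bulk first-order transition. Let $\kappa^+(\omega)$ and $\kappa^-(\omega)$ be the upper and lower limits of $\kappa_N(\omega)$ as $N\to\infty$ on a fixed lattice.

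**Theorem 3.** *Let $M\to\infty$ and $\tau\downarrow0$ with $M\tau\to\infty$. For both models and each real $t$, at $\omega=\omega_0e^{t\tau/(\gamma K)}$,*

$$\kappa^\pm(\omega)=\log(q-1)+\tau^2\Big[\frac38t_+^2+o(1)\Big],\qquad t_+=\max(t,0).$$

*Every limit point of $U_N(\omega)$ as $N\to\infty$ equals $\gamma K\tau\,[\frac34t_++o(1)]$.*

*Proof.* For the upper bound, set $R=1/\tau$, $\rho=K\tau$ and $S=N\tau^2$. For each $M$ choose $N$ so large that $\kappa_N=\kappa^++o(\tau^2)$ and $\log q=o(S)$. The relation $N=\rho R^d$ was not used in (3.5), Lemma 2, Step 1 or (3.10). These therefore give

$$\frac{\kappa_N-\log(q-1)}{\tau^2}\le\frac\rho N\,E\sum_x\Big[\frac t2\Big(\frac{k_x}\rho\Big)^2-\Phi\Big(\frac{k_x}\rho\Big)\Big]+o(1).$$

Now $\Phi(v)\ge v^2\min(v,A)/6$. For $A>3t_+$ it follows that $tv^2/2-\Phi(v)\le\frac38t_+^2v$. Since $\sum_xk_x=N$, the upper bound follows.

For the lower bound, fix $\lambda>0$ and take pieces of length $n=\lfloor K(\lambda/\tau)^{d-1}\rfloor$. This length satisfies (2.1), and its scaled temperature tends to $\lambda t$. By section 3.4, for any $\varepsilon>0$ the pieces that obey (3.19) and stay within distance $\ell$ of their start have total weight at least

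$$(q-1)^n\exp\big[n\tau^2\lambda^{-2}(F(\lambda t)-\varepsilon)\big].$$

Join any number of such pieces by straight runs of $4\ell$ steps in the first coordinate direction. Different pieces are then disjoint, and each site lies on at most two runs.

The number of configurations above a path is a product of falling factorials $M(M-1)\cdots$, over edges for trails and over sites for walks. By (3.19), each step of a run therefore contributes a factor of at least $M/4$. Additional contacts only increase the weight, since $\omega\ge1$. Relative to $(q-1)^{4\ell}$, a run thus costs a factor $e^{O(\ell)}$, and $\ell=o(n\tau^2)$. A final straight run adjusts the total length at a cost that is bounded as $N\to\infty$. Hence

$$\liminf\tau^{-2}\,[\kappa^--\log(q-1)]\ge F(\lambda t)/\lambda^2 .$$

Let $\lambda\to\infty$ and use Lemma 1. The statement on $U_N$ follows by bounding the derivative of the convex function $\log\omega\mapsto\kappa_N$ by difference quotients. ∎

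With $\tau=1/R$, Theorems 2 and 3 use the same units of temperature and energy. In these units the energy of the finite chain jumps by $u_+$ at $t_c>0$. That of the infinite chain is the continuous function $\frac34t_+$, with a kink at $t=0$. Any bulk latent heat in this temperature window is therefore negligible compared with that of the finite chain.

### 3.7 Comparison of trails and walks

The two models differ in Theorem 1 only through the constants $K$, $\gamma$ and $\omega_0$. In particular, for $d=4$ and equal $M$ and $N$, the ratio of the shift of $\log\omega$ for trails to that for walks tends to

$$\frac{8M^{2/3}}{(4M)^{2/3}}=2^{5/3}.$$

Setting $M=1$ in these formulae is an extrapolation outside our theorems, but it permits a comparison with [2]. For trails it gives $\omega_0=7/5$, against the measured $\omega_\theta=1.414(3)$. The ratio of the shifts of $\omega$ becomes $\frac65\,2^{5/3}\approx3.8$, against the measured $3.4/0.92\approx3.7$. The individual shift amplitudes come out too small by a factor of about two.

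In conclusion, for large $M$ and $M\ll N\ll M^d$, the collapse of both trails and walks is pseudo-first-order, with the LGK exponents and a common scaling function. The upper end of this range is where the globule holds of order one monomer per site of $\mathbb Z^d$ and the shift becomes of order $M^{-2}$. Longer chains, the Gaussian statistics of the $\theta$-state and the case $M=1$ remain open.
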